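# A short computation of the genus two Goeritz groups of non-prime 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Cho and Koda's theorem on the Goeritz groups of genus two Heegaard splittings of non-prime 3-manifolds. For a sum of two lens spaces, a comparison of intersection numbers shows that the reducing curves are the edges of a tree, with vertex stabilizers $\mathbb Z/2\times\Gamma_0(2)$. For the sum of $S^2\times S^1$ and a lens space, the group is read off from the Birman exact sequence. In this second case the original presentation lacks a relation, and we correct it.

## 1. Introduction

Let $M=M_1\#M_2$, where $M_2$ is a lens space and $M_1$ is a lens space or $S^2\times S^1$. Neither $S^3$ nor $S^2\times S^1$ counts as a lens space. Let $(V,W;\Sigma)$ be a genus two Heegaard splitting of $M$. Its *Goeritz group* $\mathcal G$ is the group of isotopy classes of orientation-preserving homeomorphisms of the triple $(M,V,W)$.

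A *reducing curve* is an essential separating curve in $\Sigma$ that bounds disks in both $V$ and $W$. The two disks form a *Haken sphere*. The splitting is *symmetric* if some element of $\mathcal G$ preserves a reducing curve and exchanges its two sides.

**Theorem.**

**(1a)** *If $M_1$ is a lens space and the splitting is not symmetric, then*
$$\mathcal G=\langle\alpha\mid\alpha^2\rangle\times\langle\beta,\gamma_1,\gamma_2\mid\gamma_1^2,\gamma_2^2\rangle .$$

**(1b)** *If $M_1$ is a lens space and the splitting is symmetric, then*
$$\mathcal G=\langle\alpha,\beta,\gamma_1,\delta\mid \alpha\text{ central},\ \alpha^2,\ \gamma_1^2,\ \delta^2,\ \delta\beta\delta=\alpha\beta\rangle .$$

**(2)** *If $M_1=S^2\times S^1$, then*
$$\mathcal G=\langle\alpha\mid\alpha^2\rangle\times\langle\sigma_0,\sigma_1,\sigma_2\mid\sigma_0^2,\sigma_1^2,\sigma_2^2\rangle\times\langle\tau\rangle .$$

Here $\alpha$ is the hyperelliptic involution and $\beta$ is a half twist about a reducing curve $P$. Each $\gamma_j$ exchanges $P$ with a reducing curve that meets it in four points, and $\delta$ exchanges the sides of $P$. The Dehn twist $\tau$ and the involutions $\sigma_j$ are described in Section 5.

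Parts (1a) and (1b) are those of Cho and Koda [CK, Theorem 5.1], with the same generators. **Part (2) corrects their statement, which is false as printed.** They give the middle factor as $\langle\beta,\gamma,\sigma\mid\gamma^2,\sigma^2\rangle$, which would give the abelianization of $\mathcal G$ rank two instead of one. The remark in Section 5 locates the error. Their conclusion that $\mathcal G$ is finitely presented is unaffected.

### Previous work

The genus two Goeritz group of $S^3$ was determined by Goeritz [G], Scharlemann [Sc], Akbas [A] and Cho [C], and that of $S^2\times S^1$ by Cho and Koda [CK2]. For non-prime manifolds, Lei [L] and Lei–Zhang [LZ] proved that the complex of Haken spheres is connected. Later work proves finite generation for some splittings of higher genus [CKS, CZ].

The only earlier derivation that I know of presentations for the groups above is [CK]. It has four stages:

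1. A surgery theorem for semi-primitive disks is proved by following a sequence of band sums and testing their boundary words against the description of primitive elements of a free group.
2. The contractibility criterion of McCullough and Cho turns this into a tree.
3. Transitivity on Haken spheres is proved using a second complex and a Dehn twist calculation.
4. Seven further lemmas determine the stabilizers.

### What is new

Section 3 replaces the first two stages by a direct argument. We orient a graph by intersection with one fixed reducing curve. A fixed point of $\alpha$ supplies a descending edge at each vertex of positive height, and two disjoint arcs show that this edge is unique. Lemma 4 gives the transitivity and the stabilizers together, by splitting one exact sequence. Part (2) needs no tree. The proof uses no disk complex, no boundary words, and no result of [CK], [L] or [LZ].

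Some ideas are borrowed. Comparing two reducing curves through slopes of arcs and outermost disks comes from [Sc] and [A]. Using Bass–Serre theory follows [A], [C] and [CK]. Pushing the foot of the $S^2\times S^1$ handle appears in [CK] and [CKS], as does the statement of Lemma 5, with longer proofs.

## 2. Preliminaries

Restriction to $\Sigma$ identifies $\mathcal G$ with the group of classes in $\operatorname{Mod}(\Sigma)$ that extend over both $V$ and $W$. Fix a hyperbolic metric on $\Sigma$. A *curve* is an essential simple closed curve, represented by its geodesic, so curves form no bigons. We write $i(\cdot,\cdot)$ for geometric intersection number and $t_c$ for the Dehn twist about $c$. A *meridian* of a handlebody is a curve bounding a disk in it.

The hyperelliptic involution $\alpha$ is an isometry with six fixed points, and it is central in $\operatorname{Mod}(\Sigma)$. It preserves every curve. A separating curve contains no fixed point. A nonseparating curve contains exactly two, and $\alpha$ exchanges its two sides [HS].

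**Compressing.** Let $c$ be a meridian of $V$. Cut $\Sigma$ along $c$ and collapse the two boundary circles to points $c^\pm$. The result $F_c$ consists of one or two tori. It bounds the solid torus or tori $V_c$ obtained by cutting $V$ along a disk bounded by $c$.

If $c$ is nonseparating, a mapping class $f$ that fixes $c$ acts on $H_1(F_c)$ by a matrix $f_c\in SL_2(\mathbb Z)$. Extending first over the disk and then over the solid torus gives the usual criterion:

**(E)** *$f$ extends over $V$ if and only if $f_c$ preserves the meridian class of $V_c$ up to sign.*

This criterion and the next lemma apply equally to $W$.

**Lemma 1.** *Let $c$ and $c'$ be meridians of $V$ that cross. Regard the arcs of $c'$ as the edges of a graph in $F_c$ with vertices $c^\pm$. Then every loop edge is essential in its torus, and some loop edge is a meridian of $V_c$.*

*Proof.* Since there are no bigons, no loop bounds a disk with no vertex inside. Suppose that a loop at one vertex, say $c^+$, bounds a disk containing $c^-$. Then there is no loop at $c^-$, so every edge at $c^-$ ends at $c^+$. Hence $c^+$ has greater valence than $c^-$. But both have valence $i(c,c')$. So every loop is essential.

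Choose disks in $V$ bounded by $c$ and $c'$ that meet only in arcs. An outermost arc on the second disk cuts off a half-disk. Its side on $\Sigma$ is a loop of the graph that bounds a disk in $V_c$. ∎

**Reducing curves.** Reducing curves exist by Haken's lemma [H]. A reducing curve $P$ cuts $\Sigma$ into one-holed tori $T_1,T_2$, and its disks cut $V$ and $W$ into solid tori. Each $T_j$ contains exactly one nonseparating meridian $a_j$ of $V$ and exactly one nonseparating meridian $b_j$ of $W$. By (E), a mapping class that fixes these four curves lies in $\mathcal G$. In particular $\alpha\in\mathcal G$.

The pairs $(a_j,b_j)$ are genus one Heegaard diagrams of two manifolds with connected sum $M$. By uniqueness of prime decomposition, these are $M_1$ and $M_2$ in some order. Thus $i(a_j,b_j)\ge2$ on a lens space side, and $a_j=b_j$ on an $S^2\times S^1$ side.

An essential arc in $T_j$ becomes a loop when $\partial T_j$ is collapsed. The isotopy class of this loop is the *slope* of the arc. We use two elementary facts.

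**(S1)** *Disjoint arcs have slopes with intersection number at most one*, since their loops share only one point.

**(S2)** *A geodesic arc of slope $s$ crosses a nonseparating curve $c\subset T_j$ exactly $i(s,c)$ times, always in the same direction*, by the bigon criterion.

## 3. The tree

In Sections 3 and 4, both summands are lens spaces.

Define a graph $\mathcal T$ on which $\mathcal G$ acts. A **vertex** is a pair $(a,b)$ of disjoint nonseparating curves, where $a$ is a meridian of $V$ and $b$ is a meridian of $W$. An **edge** is a reducing curve $P$, and its ends are $(a_1,b_2)$ and $(a_2,b_1)$.

The edges at $v=(a,b)$ are exactly the separating curves disjoint from $a\cup b$. Indeed, such a curve has $a$ and $b$ on opposite sides. It is therefore a band sum of two copies of $a$, and also of two copies of $b$, so it is a reducing curve.

Cutting along $a\cup b$ gives a four-holed sphere $\Sigma_v$ with boundary circles $a^\pm,b^\pm$. An *$a$-bridge* is an arc $\lambda$ in $\Sigma_v$ from $a^+$ to $a^-$. A regular neighborhood of $a\cup\lambda$ is a one-holed torus, and its boundary $P(\lambda)$ is an edge at $v$. We define $b$-bridges and their edges in the same way.

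Fix a reducing curve $Q$, and define the *height* of a vertex by
$$h(a,b)=i(a,Q)+i(b,Q).$$
The vertices of height zero are the two ends of $Q$.

**Lemma 2.** *The sides of any edge $P\ne Q$ can be numbered so that $Q\cap T_1$ contains an arc of slope $a_1$ and $Q\cap T_2$ contains an arc of slope $b_2$. With this numbering,*
$$\max\{i(a_1,Q),\,i(b_2,Q)\}<\tfrac12\, i(P,Q)\le\min\{i(a_2,Q),\,i(b_1,Q)\}.\tag{$*$}$$
*Moreover, at the vertex $(a_2,b_1)$, the curve $Q$ contains an $a_2$-bridge and a $b_1$-bridge, both disjoint from $P$.*

*Proof.* Distinct separating curves on a genus two surface cross. By Lemma 1, applied to $V$ and to $W$, the curve $Q$ has an arc of slope $a_j$ in some $T_j$ and an arc of slope $b_k$ in some $T_k$. Since $i(a_j,b_j)\ge2$, (S1) gives $j\ne k$. Number the sides so that $j=1$ and $k=2$.

There are $\frac12 i(P,Q)$ arcs in $Q\cap T_1$. By (S1), each has a slope $s$ with $i(s,a_1)\le1$, and in particular $s\ne b_1$. By (S2), each arc crosses $a_1$ at most once and $b_1$ at least once. The arc of slope $a_1$ misses $a_1$. Hence
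$$i(a_1,Q)<\tfrac12 i(P,Q)\le i(b_1,Q).$$
That same arc crosses $b_1$ at least twice, always in the same direction. Its part between two consecutive crossings is a $b_1$-bridge inside $T_1$.

The same argument applies in $T_2$ with the letters $a$ and $b$ exchanged. ∎

By $(*)$, the two ends of an edge $P\neq Q$ have different heights. Call $(a_1,b_2)$ its *lower* end and $(a_2,b_1)$ its *upper* end.

**Proposition 3.** *$\mathcal T$ is a tree.*

*Proof.* We show that a vertex $v=(a,b)$ of positive height is the upper end of exactly one edge.

*Existence.* The set $a\cup b\cup Q$ contains only four of the six fixed points of $\alpha$. Let $x$ be another one. Since $a\cup b$ crosses $Q$, it meets the side of $Q$ containing $x$. So some path $\rho$ in $\Sigma_v\setminus Q$ runs from $x$ to a boundary circle, say $a^+$; the other cases are identical. Then $\rho\cup\alpha(\rho)$ joins $a^+$ to $a^-$ in $\Sigma_v\setminus Q$. Hence there is an $a$-bridge $\lambda$ disjoint from $Q$.

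The boundary of a thin neighborhood of $a\cup\lambda$ meets $Q$ in $2i(a,Q)$ points, so
$$\tfrac12 i(P(\lambda),Q)\le i(a,Q).$$
We have $P(\lambda)\ne Q$ because $h(v)>0$. By $(*)$, $v$ is not the lower end of $P(\lambda)$, so it is the upper end.

*Uniqueness.* Suppose that $v$ is the upper end of $P$ and of $P'$. By Lemma 2, $Q$ contains an $a$-bridge $\lambda$ disjoint from $P$ and a $b$-bridge $\mu$ disjoint from $P'$. Thus $P=P(\lambda)$ and $P'=P(\mu)$. Since $Q$ is simple, $a\cup\lambda$ and $b\cup\mu$ are disjoint. Their neighborhoods are disjoint one-holed tori, whose complement in $\Sigma$ is an annulus. So $P=P'$.

Descending from any vertex leads to an end of $Q$, so $\mathcal T$ is connected. An embedded cycle would contain an edge other than $Q$, so a highest vertex on it would have positive height. That vertex would be the upper end of two edges, which is impossible. ∎

## 4. Proof of (1a) and (1b)

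Fix an edge $P$, with ends $v_1=(a_1,b_2)$ and $v_2=(a_2,b_1)$. Let $\beta$ be the half twist about $P$ that is the identity on $T_1$, agrees with $\alpha$ on $T_2$ outside a collar of $P$, and satisfies $\beta^2=t_P$. Then $\alpha\beta$ is the corresponding half twist of the other side. Both fix all four curves $a_j,b_j$, so both lie in $\mathcal G$.

We recall a classical group. Let $\Gamma_0(2)\subset PSL_2(\mathbb Z)$ consist of the matrices with even lower left entry, and put
$$B(z)=z+1,\qquad C(z)=\frac{z-1}{2z-1}.$$
The group $\Gamma_0(2)$ is transitive on reduced fractions with even denominator. The stabilizer of $1/0$ is $\langle B\rangle$, and $C$ is the unique element exchanging $1/0$ and $1/2$. Moreover,
$$\Gamma_0(2)=\langle B,C\mid C^2\rangle .$$
Indeed, each Farey triangle has exactly one vertex with even denominator, so $\Gamma_0(2)$ permutes the triangles simply transitively. The neighbors of the triangle $(0,1,\infty)$ are its images under $B^{\pm1}$ and $C$, so the dual tree is the Cayley graph.

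**Lemma 4.** *For $j=1,2$, the stabilizer $\mathcal G_{v_j}$ is transitive on the edges at $v_j$, and*
$$\mathcal G_{v_j}=\langle\alpha\mid\alpha^2\rangle\times\langle\beta,\gamma_j\mid\gamma_j^2\rangle ,$$
*where $\gamma_j$ exchanges $P$ with any prescribed edge $Q_j$ at $v_j$ such that $i(P,Q_j)=4$. The stabilizer of $P$ in $\mathcal G_{v_j}$ is $H=\langle\alpha\rangle\times\langle\beta\rangle$.*

*Proof.* Write $v_j=v=(a,b)$. Let $S\subset\operatorname{Mod}(\Sigma)$ be the group of all classes that fix each of $a$ and $b$. Collapse the boundary circles of $\Sigma_v$ to four marked points. Let $\Gamma$ be the group of mapping classes of this marked sphere that preserve each of the pairs $\{a^\pm\}$ and $\{b^\pm\}$. Cutting gives the exact sequence [FM, Proposition 3.20]
$$1\to\langle t_a,t_b\rangle\to S\to\Gamma\to1 .$$

*We first show that $\mathcal G_v\to\Gamma$ is an isomorphism.* Let $f\in S$. On the torus $F_a$ it preserves the essential curve $b$, so $f_a=\pm(t_b)_a^{\,k}$ for a unique integer $k=k(f)$. The meridian of $V_a$ has nonzero intersection number with $b$. So by (E), $f$ extends over $V$ exactly when $k(f)=0$. In the same way $f_b=\pm(t_a)_b^{\,l}$, and $f$ extends over $W$ exactly when $l=l(f)$ is zero.

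Thus $(k,l):S\to\mathbb Z^2$ is a homomorphism with kernel $\mathcal G_v$. It sends $t_b,t_a$ to the standard basis. Hence each coset of $\langle t_a,t_b\rangle$ contains exactly one element of $\mathcal G_v$, as claimed.

*It remains to identify $\Gamma$.* Model the marked sphere as $\mathbb R^2/(z\sim\pm z+2\mathbb Z^2)$, with
$$a^+=(0,0),\quad a^-=(1,0),\quad b^+=(0,1),\quad b^-=(1,1).$$
The mapping classes that fix $a^+$ form $PSL_2(\mathbb Z)$, acting linearly. Curves correspond to fractions $r/s$ through their directions $(r,s)$, and intersection numbers are $2|rs'-r's|$; see [FM, §2.2.5]. The classes that fix both $a^+$ and $a^-$ form $\Gamma_0(2)$. Since $\alpha$ is a central involution exchanging $a^\pm$,
$$\mathcal G_v\cong\Gamma=\langle\alpha\rangle\times\Gamma_0(2).$$

The edges at $v$ are the curves separating $a^\pm$ from $b^\pm$, which are the fractions with even denominator. Choose the model so that $P=1/0$. The edges meeting $P$ four times are then the fractions $m+\frac12$, so we may also arrange that $Q_j=1/2$. One of $\beta$ and $\alpha\beta$ is the half twist that fixes $a^\pm$ and exchanges $b^\pm$, and this one maps to $B^{\pm1}$. Let $\gamma_j$ be the element that maps to $C$. All the assertions now follow from the facts about $\Gamma_0(2)$, since replacing $\beta$ by $\alpha\beta$ does not change the presentation. ∎

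Every vertex is an end of some edge, so Lemma 4 applies at every vertex. As $\mathcal T$ is connected, $\mathcal G$ is transitive on edges. We use the basic theorem of Bass–Serre theory [Se, I.4.1]: a group acting on a tree with a segment as fundamental domain is the amalgam of the two vertex stabilizers over the edge stabilizer.

**Proof of (1a).** Suppose that an element of $\mathcal G$ takes $v_1$ to $v_2$. After composing with an element of $\mathcal G_{v_2}$, it fixes $P$ and exchanges its sides. So in the non-symmetric case there is no such element, and the edge $P$ is a fundamental domain. Therefore
$$\mathcal G=\mathcal G_{v_1}*_H\mathcal G_{v_2},$$
which by Lemma 4 is presentation (1a). ∎

**Proof of (1b).** By transitivity on edges, some $g\in\mathcal G$ exchanges $T_1$ and $T_2$. It reverses the circle $P$, so we may represent it by a homeomorphism whose restriction to $P$ is a reflection. Define $\delta$ to be $g$ on $T_1$ and $g^{-1}$ on $T_2$. This is an involution. It acts on the four curves $a_j,b_j$ as $g$ does, so it lies in $\mathcal G$.

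The element $\delta\beta\delta$ lies in $H$ and has square $t_P=\beta^2$, so it is $\beta$ or $\alpha\beta$. It acts on $H_1(T_1)$ as $-1$, so it is $\alpha\beta$. Thus the full stabilizer of $P$ is $H\rtimes\langle\delta\rangle$, with $\delta\beta\delta=\alpha\beta$.

Half of the edge $P$ is a fundamental domain for the barycentric subdivision of $\mathcal T$. Therefore
$$\mathcal G=\mathcal G_{v_1}*_H\bigl(H\rtimes\langle\delta\rangle\bigr),$$
which is presentation (1b). ∎

## 5. Proof of (2)

Now let $M_1=S^2\times S^1$. Choose a reducing curve, numbered so that $a_1=b_1$, and call this common meridian $d$. On the torus $F_d$, the meridians of $V_d$ and $W_d$ are $a_2$ and $b_2$, and $i(a_2,b_2)\ge2$.

**Lemma 5.** *No common meridian of $V$ and $W$ crosses $d$, and $d$ is the only nonseparating common meridian.*

*Proof.* By Lemma 1, a common meridian crossing $d$ would give loop edges in $F_d$ isotopic to $a_2$ and to $b_2$. This is impossible, since two loop edges share at most one point. A nonseparating common meridian disjoint from $d$ would be essential in $F_d$, and so isotopic there to both $a_2$ and $b_2$. ∎

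So $\mathcal G$ fixes $d$. The only matrices in $SL_2(\mathbb Z)$ that preserve two independent vectors up to sign are $\pm I$. Hence (E) gives
$$\mathcal G=\{f\in\operatorname{Mod}(\Sigma): f(d)=d,\ f_d=\pm I\}.$$
Let $\mathcal G^+$ be the subgroup that preserves each side of $d$. Then $\mathcal G=\langle\alpha\rangle\times\mathcal G^+$. The twist $\tau=t_d\in\mathcal G^+$ is central and has infinite order.

Cutting along $d$ [FM, Proposition 3.20] identifies $\mathcal G^+/\langle\tau\rangle$ with the preimage of $\{\pm I\}$ in the Birman exact sequence [FM, Theorem 4.6]
$$1\to\pi_1(F_d\setminus d^-,d^+)\xrightarrow{\ \text{push}\ }\operatorname{PMod}(F_d,d^\pm)\to SL_2(\mathbb Z)\to1 .$$

To write down generators, take $F_d=\mathbb C/\mathbb Z[i]$, with $d^-=0$ and $d^+=(1+i)/2$. Recover $\Sigma$ by removing disks of radius $1/10$ about these points and gluing $d^-+w$ to $d^++\bar w$ for $|w|=1/10$. The map $z\mapsto-z$ respects this gluing. It defines an involution $\sigma_0\in\mathcal G^+$ that maps to $-I$.

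Let $c_1$ and $c_2$ be the horizontal and vertical circles through $(1+i)/4$, and put
$$\sigma_j=t_{c_j}\,\sigma_0\,t_{c_j}^{-1}\qquad(j=1,2).$$
These are also involutions in $\mathcal G^+$ that map to $-I$.

The circles $c_j$ and $\sigma_0(c_j)$ bound an annulus in $F_d$ that contains $d^+$ and not $d^-$. By [FM, Fact 4.7],
$$\sigma_j\sigma_0=t_{c_j}\,t_{\sigma_0(c_j)}^{-1}$$
maps to the push of $d^+$ around the horizontal ($j=1$) or vertical ($j=2$) circle through $d^+$. These two circles form a spine of $F_d\setminus d^-$. So the images of $\sigma_1\sigma_0$ and $\sigma_2\sigma_0$ freely generate the kernel in the Birman sequence.

In the abstract group $U=\langle\sigma_0,\sigma_1,\sigma_2\mid\sigma_0^2,\sigma_1^2,\sigma_2^2\rangle$, the same two words freely generate the index two subgroup of words of even length. Hence the composite
$$U\to\mathcal G^+\to\mathcal G^+/\langle\tau\rangle$$
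is an isomorphism. Since $\tau$ is central, $\mathcal G^+=U\times\langle\tau\rangle$. This proves (2) and completes the proof of the Theorem. ∎

**Remark (the missing relation).** Lemma 5.8 of [CK] asserts that the stabilizer of $d$ and two further disjoint nonseparating meridians $e_1,e_2$ of $V$ is $\langle\alpha\rangle\times\langle\tau\rangle$. But $e_1$ and $e_2$ are parallel in the unmarked torus $F_d$, so $t_{e_1}t_{e_2}^{-1}\in\mathcal G$ by (E). This element fixes all three curves. It is not in $\langle\alpha,\tau\rangle$, because $t_d,t_{e_1},t_{e_2}$ generate $\mathbb Z^3$.

The formal substitution $\gamma=\sigma_0$, $\beta=\sigma_0\sigma_1\sigma_2$, $\sigma=\sigma_2$ gives
$$U\cong\langle\beta,\gamma,\sigma\mid\gamma^2,\ \sigma^2,\ (\gamma\beta\sigma)^2\rangle .$$
So, as an abstract presentation, the one in [CK] needs one more relator. The corrected group is isomorphic to the one found for $S^2\times S^1$ itself in [CK2].

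## 6. The complexes of Cho and Koda

The Theorem did not need the complexes studied in [CK], but the lemmas above also recover their main structural result.

A nonseparating meridian of $V$ is *semi-primitive* if it is disjoint from some reducing curve. The complex $\mathcal{SP}(V)$ has these curves as vertices, and pairwise disjoint curves span simplices. The complex $\mathcal H$ of Haken spheres has the reducing curves as vertices, and curves that pairwise meet in four points span simplices.

**Corollary** ([CK, Theorem 2.2 and the first case of Theorem 3.1]). *If $M_1$ is a lens space, then $\mathcal{SP}(V)\cong\mathcal T$, and $\mathcal H$ is also a tree. If $M_1=S^2\times S^1$, then $\mathcal{SP}(V)$ is the cone on a tree.*

*Proof.* Let $M_1$ be a lens space. The map $(a,b)\mapsto a$ sends the vertices of $\mathcal T$ onto those of $\mathcal{SP}(V)$, and sends edges to edges. Let $(a,b)\neq(a',b')$ be vertices with $i(a,a')=0$. We claim that $a$ and $a'$ lie on opposite sides of some reducing curve.

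Take the base curve $Q$ to be an edge at $(a',b')$. If $(a,b)$ is its other end, the claim holds. Otherwise $(a,b)=(a_2,b_1)$ is the upper end of an edge $P$. Any component of $a'\cap T_2$ has slope $a_2$, since $i(a',a_2)=0$. It would therefore cross the arc of $Q\cap T_2$ of slope $b_2$, whereas $a'$ misses $Q$. So $a'\subset T_1$, which proves the claim.

The claim shows that the map is injective on vertices, and then that it is surjective on edges. Hence $\mathcal{SP}(V)\cong\mathcal T$.

Next, suppose that reducing curves $P$ and $Q$ meet in four points. By $(*)$, the even numbers $i(a_1,Q)$ and $i(b_2,Q)$ are less than two. So they vanish, and $P$ and $Q$ share an end. Thus $\mathcal H$ is the union of the subcomplexes $\mathcal H_v$ spanned by the edges at $v$. By Lemma 4, each $\mathcal H_v$ subdivides to the Bass–Serre tree of $\langle B\rangle*\langle C\rangle$. These trees are glued at single vertices in the pattern of the tree $\mathcal T$, so $\mathcal H$ is a tree.

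Finally, let $M_1=S^2\times S^1$. By Lemma 5, every reducing curve misses $d$, so every semi-primitive curve equals $d$ or misses $d$. Conversely, if a nonseparating meridian of $V$ misses $d$, then any separating curve disjoint from both is a reducing curve. So $\mathcal{SP}(V)$ is the cone on the link of $d$ in the complex of nonseparating disks of $V$. In a genus two handlebody every such link is a tree [M, C]. This general fact is quoted in the same way in [CK]. ∎
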